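\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\z{\mathfrak z}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\fl{\mathfrak l}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\bA{\mathbf A}
\newcommand\bB{\mathbf B}
\newcommand\bC{\mathbf C}
\newcommand\bD{\mathbf D}
\newcommand\bU{\mathbf U}
\newcommand\cQ{\mathcal Q}
\newcommand\cM{\mathcal M}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{Im}
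\DeclareMathOperator\re{Re}
\DeclareMathOperator\rk{rk}

\begin{document}

\title[The lift for arbitrary automorphic forms]{Quantum unique ergodicity on
locally symmetric spaces: the lift for arbitrary automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be semisimple and let $\psi_n$ be unit vectors in irreducible
subrepresentations of $L^2(\Gamma\backslash G)$. We make no assumption on the
representations or on the vectors. We show that every weak-* limit of
$|\psi_n|^2dx$ is an average of limits coming from the same representations,
each invariant under a unipotent subgroup or under the connected center of a Levi
subgroup. The roots of the Levi subgroup are those along which the infinitesimal
character stays bounded. For vectors in lowest $K$-types we obtain a single
Hecke-equivariant lift, invariant under the split part of this center. This extends
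Silberman's degenerate lift from spherical representations to all representations.
\end{abstract}
\maketitle

\section{Introduction}

Silberman and Venkatesh \cite{SV} lifted quantum limits on a locally symmetric
space to measures invariant under a maximal split torus, when the spectral
parameters are non-degenerate. Silberman \cite{Si} allowed degenerate parameters
and obtained invariance under a subtorus. Both papers concern spherical vectors
and work in the compact model of the principal series. Here we treat all vectors in
all irreducible representations. In place of a model we use Kostant's
characteristic identity, which depends only on the infinitesimal character.

\subsection{The lifting problem; statement of the results}

Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal
compact subgroup, $\g=\fk\oplus\fp$ the Cartan decomposition and $\Gamma$ a
lattice. Put $X=\Gamma\backslash G$ and $Y=X/K$. Let $\pi_n\subset L^2(X)$ be
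irreducible subrepresentations and $\psi_n\in\pi_n$ unit vectors. Write $\bar\mu_n$
for the projection of $|\psi_n|^2dx$ to $Y$.

The ergodic approach to the limits of $\bar\mu_n$ \cite{Li} starts by expressing
them through invariant measures on $X$. This should be done without leaving $\pi_n$,
so that the Hecke operators remain available. We therefore let $\cQ$ be the set of
weak-* limits, along subsequences, of measures $|w_n|^2dx$ with $w_n\in\pi_n$ unit
vectors. It is a compact set of positive measures of mass at most $1$.

Up to a bounded error, the infinitesimal character of $\pi_n$ is $\ii\xi_n$, where
$\xi_n$ lies in a Cartan subalgebra $\h\subset\g$ stable under the Cartan
involution (Fact \ref{f:param}). Passing to a subsequence, we assume that $\h$ is
fixed and that for each root $\alpha$ of $(\g_\C,\h_\C)$ the sequence
$|\alpha(\xi_n)|$ is bounded or tends to infinity. We call $\alpha$ \emph{bounded}
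or \emph{unbounded} accordingly, and set
\[
\z=\{H\in\h \mid \alpha(H)=0\text{ for all bounded }\alpha\},\qquad
A_\z=\exp(\z\cap\fp).
\]
Thus $\z\neq0$ when $\|\xi_n\|\to\infty$, and $\z=\h$ when the distance from
$\xi_n$ to the walls tends to infinity, however slowly. A \emph{stable conjugate} of
$\z$ is a subalgebra of $\g$ of the form $\Ad(g)\z$ with $g$ in the complex
group $G_\C$.

\begin{thm}\label{t:all}
Every weak-* limit of $|\psi_n|^2dx$ has the form $\int\sigma\,dm(\sigma)$, where
$m$ is a probability measure on the set of those $\sigma\in\cQ$ which are invariant
under
\begin{enumerate}
\item[(S)] $\exp\z'$ for some stable conjugate $\z'$ of $\z$, or
\item[(U)] a non-trivial one-parameter unipotent subgroup.
\end{enumerate}
\end{thm}

For lowest $K$-types the second alternative is not needed, and one subgroup serves
for the whole measure. Norms and distances of $K$-types refer to highest weights.

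\begin{thm}\label{t:low}
Suppose that $\|\xi_n\|\to\infty$ and that $\psi_n$ transforms under a $K$-type
$\tau_n$ at bounded distance from a lowest $K$-type of $\pi_n$. Assume
$\bar\mu_n\to\bar\mu_\infty$. Along a subsequence there are unit vectors
$\tilde\psi_n\in\pi_n$ such that:
\begin{enumerate}
\item \emph{(Positivity)} $|\tilde\psi_n|^2dx$ converges weak-* to a positive
measure $\sigma_\infty$.
\item \emph{(Lift)} $\sigma_\infty$ projects to $\bar\mu_\infty$.
\item \emph{(Invariance)} $\sigma_\infty$ is invariant under $A_\z Z_K(A_\z)$.
\item \emph{(Equivariance)} If $\psi_n$ is an eigenfunction of a bounded operator
commuting with $G$, so is $\tilde\psi_n$, with the same eigenvalue.
\end{enumerate}
\end{thm}

The setting of \cite[Thm.~1]{Si} is that of trivial $\tau_n$. The torus $A_1$ found
there is cut out by the roots with $\alpha(\xi_n)=o(\|\xi_n\|)$, so
$A_1\subset A_\z$, and averaging $\sigma_\infty$ over $Z_K(A_1)$ recovers the
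invariance stated there. Theorem \ref{t:low} also covers every fixed homogeneous
vector bundle, and it applies when only the discrete part of the parameter grows.
For instance, for cohomological representations whose weights move away from the
walls it gives a split torus of dimension $\rk\g_\C-\rk\fk_\C$.

The closest earlier results outside the spherical case are the following. Bunke
and Olbrich \cite{BO} extended the construction of \cite{SV} to a fixed vector
bundle. Nelson and Venkatesh \cite{NV} attached measures on $X$ to points of a
regular limit coadjoint orbit. For a fixed representation they applied Ratner's
theorem to the centralizer of a regular nilpotent element. For hyperbolic surfaces,
the alternative between elliptic, hyperbolic and unipotent invariance goes back to
Zelditch \cite{Ze} and was developed by Charles and Lefeuvre \cite{CL}.

\subsection{Sketch of the proof}

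Arrange the Lie algebra into a matrix $\bC$ of operators on $\pi_n$. By Kostant's
identity, $\bC$ satisfies a polynomial equation whose roots are, up to bounded
error, the values of the weights at $\xi_n$. The roots form clusters on finitely many
scales. Recentering and rescaling each cluster gives matrices $\bB_1,\bB_2,\dots$,
in the spirit of second microlocalization (compare \cite{AM}). Their entries
asymptotically commute with one another and with multiplication by test functions,
however far apart the scales are (Section \ref{s:bounds}).

On vectors where these matrices are bounded, they converge to commuting elements
$\eta_1,\eta_2,\dots$ of $\g$. As in \cite{SV,Si}, invariance comes from the center of
the enveloping algebra, here through the traces of polynomials in $\bC$. If all the
$\bB_j$ are bounded we obtain (S). Otherwise we renormalize the first unbounded one,
its limit is nilpotent, and we obtain (U). Suitable vectors are found by maximizing
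the mass of a test function with a penalty on the size of the $\bB_j$. For lowest
$K$-types, a bound on the numerical range of $\bC$ shows that every $\bB_j$ is bounded.

\subsection{Measure rigidity, and the limits of the method}

By Ratner's theorem \cite{Ra}, measures of type (U) are averages of homogeneous
measures. This gives equidistribution results which need no Hecke operators.

\begin{cor}\label{c:large}
Suppose that $\psi_n$ has $K$-type $\tau_n$ and
$\|\tau_n\|/(1+\|\xi_n\|)\to\infty$. Then every weak-* limit of $|\psi_n|^2dx$ is an
average of measures of type (U). If $G=\mathrm{SL}_d(\R)$ and $\Gamma$ comes from a
division algebra over $\mathbb Q$ of prime degree $d$, then $|\psi_n|^2dx$ converges
to the Haar probability measure.
\end{cor}

One would like invariance in the directions of the bounded roots as well. In the
generality of Theorem \ref{t:low} this is false.

\begin{example}
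Let $S$ be a closed hyperbolic surface tiled by the reflections of a triangle, and let
$\phi$ be a Dirichlet eigenfunction of the triangle, extended by odd reflection. Take
$Y=Y_1\times S$ with $Y_1$ compact, and $\psi_n=\phi_n\otimes\phi$. Every geodesic of $S$
spends a proportion $\gg\epsilon$ of its time within $\epsilon$ of the edges, while
$|\phi|^2$ gives this set mass $O(\epsilon^3)$. So no lift is invariant under the
geodesic flow of $S$.
\end{example}

We make no claim about those directions for irreducible lattices. We also leave the
following open.

\begin{problem}
In case (U), is there invariance under a subalgebra of dimension $\dim\z$ which is a
limit of stable conjugates of $\z$?
\end{problem}

\section{Notation and Preliminaries}

Implied constants are independent of $n$, which is taken large and often omitted.
We pass to subsequences freely.

\subsection{Structure theory}

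We take $G_\C$ simply connected, and a bar denotes conjugation with respect to $\g$.
The Killing form $(\cdot,\cdot)$ identifies $\lambda\in\h_\C^*$ with
$H_\lambda\in\h_\C$.

\begin{lem}\label{l:conj}
Let $\mathfrak b\subset\h$ be a subspace and $\iota\colon\mathfrak b\to\g$ a linear map
with commuting semisimple values. Suppose that $\iota(H)$ and $H$ always have the same
characteristic polynomial in every fundamental representation. Then
$\iota=\Ad(g)|_{\mathfrak b}$ for some $g\in G_\C$. If $\mathfrak b$ and
$\iota(\mathfrak b)$ lie in $\fp$, one can take $g\in K$.
\end{lem}
\begin{proof}
Conjugate $\iota(\mathfrak b)$ into $\h_\C$. The fundamental characters separate the
Weyl orbits in a maximal torus, so $\iota(H)$ is a Weyl translate of $H$ for small $H$.
Since the Weyl group is finite and $\iota$ is linear, one element works for all $H$.

In the second case, conjugate both spaces by $K$ into one maximal abelian subspace of
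$\fp$. Its closed positive chamber lies in a closed Weyl chamber of $\g_\C$. Hence $H$ and
$\iota(H)$ are conjugate under the restricted Weyl group, and again one element works.
\end{proof}

\subsection{Representation theory}

\begin{fact}\label{f:param}
There are a constant $C_G$ and a finite list of Cartan subalgebras, stable under the
Cartan involution, with the following property. For every irreducible unitary $\pi$
there are $\h$ in the list and $\xi\in\h$ such that:
\begin{enumerate}
\item the infinitesimal character has a representative $\Lambda$ within $C_G$ of
$\ii\xi$;
\item the highest weight of each lowest $K$-type is within $C_G$ of a $K$-conjugate of
$\ii\xi^{\fk}$, where $\xi^\fk$ is the component of $\xi$ in $\fk$.
\end{enumerate}
\end{fact}

Indeed, in the Langlands--Vogan classification $\Lambda$ is the sum of a discrete
parameter and a continuous parameter $\nu$. The discrete parameter differs from the
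lowest $K$-types by a bounded amount \cite{Vo}. Also $\re\nu$ is bounded, because the
matrix coefficients of $\pi$ are bounded \cite[Ch.~IV]{BW}.

Let $E$ be the direct sum of the adjoint representation and all the fundamental
representations of $\g_\C$, with a fixed decomposition into irreducible
\emph{summands}. Its weights are counted with multiplicity. Give $E$ an inner product,
with orthogonal summands, for which $\fp+\ii\fk$ acts by Hermitian operators. Since $E$
is isomorphic to its conjugate dual, it also has a non-degenerate $\g$-invariant
Hermitian form. We write $\dagger$ for adjoints with respect to this second form.

For dual bases $Z_a,Z^a$ of $\g$, the \emph{Casimir matrix} is
\[
\bC=-\ii\sum_a Z_a\otimes E(Z^a).
\]
We regard it as a matrix of operators on the smooth vectors $\pi_n^\infty$. It commutes
with the diagonal action of $\g$, and $\bC^\dagger=-\bC$.

\begin{fact}\label{f:kostant}
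Let $E_0$ be a summand, with Casimir eigenvalue $c_0$. For a weight $\lambda$ of $E_0$
put $c_\lambda=-\ii\big((\Lambda,\lambda)+\frac12(\lambda,\lambda)-\frac12c_0\big)$.
On a module of infinitesimal character $\Lambda$:
\begin{enumerate}
\item \cite{Ko} $\prod_\lambda(\bC-c_\lambda)=0$ on the block $E_0$.
\item \cite{PP,Ok} For a polynomial $q$, the element $\tr_{E_0}q(\bC)$ is central. It acts
by
\[
\sum_\lambda q(c_\lambda)\frac{D(\Lambda+\lambda)}{D(\Lambda)},\qquad
D(\Lambda)=\prod_{\alpha>0}(\Lambda,\alpha),
\]
and this expression is a polynomial in $\Lambda$.
\end{enumerate}
\end{fact}

Both statements can be checked on finite-dimensional modules far from the walls, by
decomposing their tensor products with $E_0$. For $\pi_n$ we have
$c_\lambda=\lambda(\xi_n)+O(1)$.

For $f\in C_c^\infty(X)$, let $T(f)$ be multiplication by $f$ followed by the orthogonal
projection to $\pi_n$. It preserves $\pi_n^\infty$, and
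\[
\|T(f)\|\le\|f\|_\infty,\qquad [Z,T(f)]=T(Zf)\quad(Z\in\g).
\]

\subsection{Scales}

Let $P$ be the rational span of the roots. By a diagonal argument, we may assume that
all ratios of the sequences $1+|\lambda(\xi_n)|$, $\lambda\in P$, converge in $[0,\infty]$.
Sorting by growth gives subspaces $P=P_1\supsetneq\dots\supsetneq P_{J+1}$ and sequences
$s_1,\dots,s_J$, $s_{J+1}=1$, with $s_j/s_{j+1}\to\infty$. They satisfy
$|\lambda(\xi_n)|\asymp s_j$ on $P_j\setminus P_{j+1}$ and $\lambda(\xi_n)=O(1)$ on
$P_{J+1}$. Each $P_j$ is stable under conjugation, since $\xi_n$ is real.

Decompose $\xi_n$ along the spaces $P_j\cap P_{j+1}^\perp$ and discard its bounded
component along $P_{J+1}$. We may then assume that
\[
\xi_n=\sum_{j\le J}s_jH_{j,n},\qquad H_{j,n}\to H_j\in\h .
\]
Here $P_j$ vanishes on $H_{i,n}$ for $i<j$, and
$P_{j+1}=\{\lambda\in P_j\mid\lambda(H_j)=0\}$. The centralizer $\fl$ of
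$H_1,\dots,H_J$ has the bounded roots as its roots, and its center is $\z$.

Choose positive roots by the lexicographic order of
\[
\big(\im\alpha(H_1),\dots,\im\alpha(H_J),\re\alpha(H_1),\dots,\re\alpha(H_J)\big),
\]
together with any positive system for $\fl$. Let $\varpi_\alpha$ be the fundamental
weights. We shall use two properties of this choice.
\begin{enumerate}
\item[(a)] The $H_{\varpi_\alpha}$, with $\alpha$ simple and unbounded, span $\z_\C$.
Such a $\varpi_\alpha$ is not congruent modulo $P_{J+1}$ to any other weight of its
fundamental representation.
\item[(b)] $\im\alpha(\xi_n)\ge0$ for every positive root $\alpha$.
\end{enumerate}
For (a), note that a sum of positive roots lies in $P_{J+1}$ only if every term does.
For (b), consider $\alpha-\bar\alpha\in P$. If it lies in $P_{J+1}$, then
$\im\alpha(\xi_n)=0$. If it lies in $P_j\setminus P_{j+1}$, then $\im\alpha(H_j)$ is the
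first non-zero coordinate above, and $\im\alpha(\xi_n)=s_j(\im\alpha(H_j)+o(1))$.

\section{Bounds on the Casimir matrix}\label{s:bounds}

\subsection{Clusters}

For $j\le J+1$, a \emph{cluster of level $j$} is a coset $\gamma\in P/P_j$. The number
$c_\gamma=\sum_{i<j}s_i\lambda(H_{i,n})$ does not depend on $\lambda\in\gamma$. It is
additive in $\gamma$ and commutes with conjugation. For weights $\lambda\in\gamma$ we
have $c_\lambda=c_\gamma+O(s_j)$, and more precisely
\[
c_\lambda=c_\gamma+s_j(\lambda(H_j)+o(1))\qquad\text{if }j\le J.
\]
Let $p_\gamma$ be the spectral projection of $\bC$ for these eigenvalues. By Fact
\ref{f:kostant} it is a polynomial in $\bC$. It is zero if $\gamma$ contains no weight.
Put
\[
\bB_j=\frac1{s_j}\sum_{\gamma\in P/P_j}(\bC-c_\gamma)p_\gamma .
\]
In particular $\bB_1=\bC/s_1$. For $\gamma$ of level $j$ we have
\begin{equation}\label{e:char}
p_\gamma\prod_{\lambda\in\gamma}\Big(\bB_j-\frac{c_\lambda-c_\gamma}{s_j}\Big)=0 .
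\end{equation}

A sequence of polynomials is \emph{bounded} if its degrees and coefficients are bounded.
We pass to subsequences so that the coefficients converge. The commutator of a matrix
with an operator is taken entrywise.

\begin{lem}\label{l:alg}
\leavevmode
\begin{enumerate}
\item If $\gamma'\subset\gamma$ have levels $j+1$ and $j$, then
$p_{\gamma'}=p_\gamma Q(\bB_j)$ for a bounded polynomial $Q$. The projections of level
$j+1$ and the matrix $(s_{j+1}/s_j)\bB_{j+1}$ are bounded polynomials in
$\bB_1,\dots,\bB_j$.
\item Let $\bA$ be $\bB_j$ or $p_\gamma\bB_j$, with $\gamma$ of level $j$. For any
operator $S$ on $\pi_n^\infty$, the matrix $s_j[\bA,S]$ is a sum of boundedly many terms
$\bU[\bC,S]\bU'$. Here $\bU,\bU'$ are bounded polynomials in $\bB_1,\dots,\bB_{j-1}$,
independent of $S$.
\item $\bB_j^\dagger=-\bB_j$.
\item For a summand $E_0$, the scalar $\tr_{E_0}p_\gamma$ tends to the number of weights
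of $E_0$ in $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The roots in \eqref{e:char} converge to the numbers $\lambda(H_j)$. Two of these
agree exactly when the weights lie in the same cluster of level $j+1$. The Chinese
remainder theorem therefore gives a bounded $Q$. Choosing $\lambda_{\gamma'}\in\gamma'$,
we also have
\begin{equation}\label{e:rec}
s_{j+1}\bB_{j+1}=s_j\Big(\bB_j-\sum_{\gamma'}\lambda_{\gamma'}(H_{j,n})\,p_{\gamma'}\Big).
\end{equation}

(2) This is clear for $j=1$. For $j>1$, part (1) shows that $s_j\bA$ is $s_{j-1}$ times a
bounded polynomial in the $\bB_i$, $i<j$. Apply the Leibniz rule and induction, using
$s_{j-1}\le s_i$.

(3) Since $\bC^\dagger=-\bC$, we have $p_\gamma^\dagger=p_{-\bar\gamma}$. Moreover
$c_{-\bar\gamma}=-\overline{c_\gamma}$.

(4) Use the recursions in (1) to define polynomials $b_j,q_\gamma$ in one variable with
$\bB_j=b_j(\bC)$ and $p_\gamma=q_\gamma(\bC)$. Then $b_j(c_\lambda)=O(1)$, and
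$q_\gamma(c_\lambda)$ is $1$ or $0$ according as $\lambda\in\gamma$ or not. If
$x=c_\lambda+O(1)$, induction using \eqref{e:rec} gives
$b_j(x)=b_j(c_\lambda)+O(1/s_j)$. Hence $q_\gamma(x)=q_\gamma(c_\lambda)+o(1)$.

Evaluate the formula of Fact \ref{f:kostant}(2) at $\Lambda'=\Lambda_n+z\rho$, where
$\rho$ is half the sum of the positive roots and $|z|$ is a large constant. The bounded
roots satisfy $|(\Lambda',\alpha)|\ge1$, and each unbounded root contributes a factor
$1+o(1)$. Uniformly in $z$, the value is thus
\[
\sum_{\lambda\in\gamma}\frac{D_\fl(\Lambda'+\lambda)}{D_\fl(\Lambda')}+o(1),
\]
where $D_\fl$ is the product over the bounded positive roots. The weights of $E_0$ in
$\gamma$ are permuted by the Weyl group of $\fl$. So
$\sum_\lambda D_\fl(\,\cdot+\lambda)$ is alternating of degree at most $\deg D_\fl$, and
it equals $D_\fl$ times the number of these weights. The mean value property in $z$ gives
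the claim at $z=0$.
\end{proof}

\subsection{Regularity}

A \emph{system} is a pair $(j,R)$, where either $j\le J$ and $R=1$, or $j\le J+1$ and
$R=R_n\to\infty$. Given a system, put
\[
\bB_i'=\bB_i,\quad s_i'=s_i\quad(i<j),\qquad\quad \bB_j'=\bB_j/R,\quad s_j'=Rs_j .
\]
Every $s'_i$ tends to infinity. A \emph{letter of level $i$} is an entry of $\bB_i'$ in a
fixed orthonormal basis of $E$, and a \emph{word} is a product of letters.

The adjoint of a letter is a fixed linear combination of letters of the same level, by
Lemma \ref{l:alg}(3). So is its commutator with any $Z\in\g$, because $\bB_i$ commutes
with the diagonal action. Let $\Delta_i$ be the sum of $b^*b$ over the entries $b$ of
$\bB_i$, and define $\Delta_i'$ likewise from $\bB'_i$. These operators commute with $K$.

Give the letters of level $i$ a degree $d_i$, where $1=d_1<d_2<\cdots$ are integers
increasing fast enough. Let $S$ be a letter or an operator $T(f)$, and let $b$ be a letter
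of level $i$. Lemma \ref{l:alg}(2) gives
\begin{equation}\label{e:comm}
[b,S]=\frac1{s_i'}\sum O(1)\,uS'u',\qquad \deg u+\deg u'<d_i .
\end{equation}
Here $u,u'$ are words. The operator $S'$ is a letter if $S$ is one, and is $T$ of a
derivative of $f$ if $S=T(f)$. By induction on $N$, a word $u$ of degree at most $N$
satisfies
\begin{equation}\label{e:move}
uS=Su+\sum o(1)\,S'u',\qquad \deg u'\le N-1 .
\end{equation}

Put $\|y\|_N=\max_{\deg u\le N}\|uy\|$, the empty word being included. By
\eqref{e:move}, $\|T(f)y\|_N\ll\|y\|_N$. Fix constants $\epsilon_i>0$ and let
$\Delta=\sum_{i\le j}\epsilon_i\Delta_i'$.

\begin{lem}\label{l:reg}
For $y\in\pi_n^\infty$ we have $\|y\|_{N+1}\ll_N\|\Delta y\|_N+\|y\|_N$.
\end{lem}
\begin{proof}
Let $M_N$ be the maximum of $\|buy\|$ over letters $b$ and words $u$ of degree at most
$N$, and let $M_{-1}=0$. For such $u$, \eqref{e:move} shows that $\Delta u-u\Delta$ is a
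bounded combination of terms $b'b''u'$ with $\deg u'\le N-1$. Apply this to $y$, pair
with $uy$, and move $b'$ to the other side. This gives
\[
M_N^2\ll\|\Delta y\|_N\|y\|_N+M_{N-1}M_N .
\]
By induction $M_N\ll\|\Delta y\|_N+\|y\|_N$. Finally $\|y\|_{N+1}\le\max(M_N,\|y\|)$.
\end{proof}

\begin{defn}
A sequence of unit vectors $w_n\in\pi_n^\infty$ is \emph{tame} for the system if
$\|w_n\|_N=O_N(1)$ for all $N$, and there is $C$ such that
$\limsup_n\|\Delta^mw_n\|\le C^m$ for all $m$.
\end{defn}

\begin{cor}\label{c:tame}
Unit vectors $w_n\in\pi_n^\infty$ are tame in each of the following cases.
\begin{enumerate}
\item $\Delta w_n=(T(f)-t_n)w_n$ for a fixed $f$ and bounded $t_n$.
\item $w_n$ lies in a $K$-isotypic subspace on which $\Delta$ has norm $O(1)$.
\end{enumerate}
\end{cor}
\begin{proof}
The norms $\|w_n\|_N$ are bounded by Lemma \ref{l:reg} and induction on $N$. In case (2),
run the induction for the supremum over the unit ball of the subspace, which $\Delta$
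preserves. The bound on $\Delta^mw_n$ is clear in case (2). In case (1),
\eqref{e:comm} gives $\Delta^mw_n=(T(f)-t_n)^mw_n+o(1)$.
\end{proof}

\section{The lift}

\subsection{The basic construction; positivity}

Fix a system $(j,R)$ and a tame sequence $w_n$. Let $\Omega$ be the real vector space of
tuples $\omega=(\beta_1,\dots,\beta_j)$ of endomorphisms of $E$ with
$\beta_i^\dagger=-\beta_i$. A polynomial $F$ on $\Omega$ defines an operator, also
denoted $F$, by substituting the letters for the entries of the $\beta_i$. By
\eqref{e:comm}, reordering the letters and the operators $T(f)$ does not affect the limits
below.

\begin{prop}\label{p:limit}
Along a subsequence, there are a compactly supported probability measure $\Sigma$ on
$\Omega$ and a measurable family $\mu_\omega\in\cQ$ such that
\[
\langle Fw_n,w_n\rangle\to\int F\,d\Sigma,\qquad
\langle T(f)Fw_n,w_n\rangle\to\int F(\omega)\,\mu_\omega(f)\,d\Sigma(\omega)
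\]
for all polynomials $F$ and all $f\in C_c^\infty(X)$.
\end{prop}
\begin{proof}
A diagonal argument gives limits $\ell(F)$ and $\ell(F,f)$. We have
$\ell(|F|^2)=\lim\|Fw_n\|^2\ge0$. As a polynomial, $\Delta$ is a positive definite
quadratic form on $\Omega$. By Cauchy--Schwarz,
$\ell(\Delta^m|F|^2)\le C^m\ell(|F|^4)^{1/2}$. The left side is log-convex in $m$, so
$\ell(\Delta|F|^2)\le C\ell(|F|^2)$. The coordinates therefore act as bounded commuting
self-adjoint operators on the Hilbert space defined by $\ell$. The spectral theorem
gives $\Sigma$.

For $0\le f\le1$ we have $0\le\ell(|F|^2,f)\le\ell(|F|^2)$. Thus $\ell(\cdot,\cdot)$ is a
positive measure on $\Omega\times X$ whose marginal is at most $\Sigma$, and
disintegration gives the $\mu_\omega$.

If $\int|F|^2d\Sigma=1$, the measure $\int|F|^2\mu_\omega\,d\Sigma$ is the limit of
$|Fw_n|^2dx$, so it lies in $\cQ$. Since $\cQ$ is closed, the same holds for every unit
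vector $F\in L^2(\Sigma)$. Take normalized indicators of small balls. Lebesgue
differentiation shows that $\mu_\omega\in\cQ$ for almost every $\omega$.
\end{proof}

\subsection{Invariance}

Put $j'=j$ if $R=1$, and $j'=j-1$ if $R\to\infty$. By Lemma \ref{l:alg}(1), the
projections $p_\gamma$ of level at most $j'+1$ have limits $p_\gamma(\omega)$, which are
polynomials in $\omega$.

\begin{prop}\label{p:inv}
The following hold for almost every $\omega$.
\begin{enumerate}
\item $\beta_i=E(\eta_i)$ for commuting elements $\eta_i\in\g$. If $R\to\infty$, then
$\eta_j$ is nilpotent.
\item There is $g\in G_\C$ such that $\Ad(g)H_i$ is the semisimple part of $\eta_i$ for
all $i\le j'$. Moreover $g^{-1}p_\gamma(\omega)g$ is the projection onto the weight spaces
in $\gamma$.
\item $\mu_\omega$ is invariant under each $\exp(\R\eta_i)$.
\item If $(j,R)=(J,1)$, then $\iota_\omega=\Ad(g)|_\z$ depends only on $\omega$ and takes
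values in $\g$, and $\mu_\omega$ is invariant under $\exp\iota_\omega(\z)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Eigenvalues.} An identity among the letters, with convergent coefficients, holds
almost everywhere in the limit. So the $\beta_i$ commute and preserve the summands, and
the $p_\gamma(\omega)$ of each level form a complete system of idempotents commuting with
them. If $\gamma\ni\lambda$ has level $i+1\le j'+1$, then Fact \ref{f:kostant}(1) shows,
as in \eqref{e:char}, that $\beta_i-\lambda(H_i)$ is nilpotent on the range of
$p_\gamma(\omega)$. If $R\to\infty$, dividing the factors of \eqref{e:char} by $R$ shows
that $\beta_j$ is nilpotent.

The ranks of the $p_\gamma(\omega)$ are given by Lemma \ref{l:alg}(4). Hence, on each
summand, $(\beta_1,\dots,\beta_{j'})$ has the same joint eigenvalues as
$(H_1,\dots,H_{j'})$, with multiplicities. The $p_\gamma(\omega)$ are the projections onto
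the joint generalized eigenspaces. In particular, every $\beta_i$ has trace zero on each
summand.

\emph{Proof of (1) and (2).} Let $\phi\colon\g_\C\otimes E\to E$ be the action map. Use
superscripts for the two tensor factors, so that
$\bC\phi=\phi(\bC^{(1)}+\bC^{(2)})$. For clusters $\gamma,\delta$ of level $i$, the
relation $c_{\gamma+\delta}=c_\gamma+c_\delta$ gives
\[
p_{\gamma+\delta}\bB_i'\,\phi\,p_\gamma^{(1)}p_\delta^{(2)}
=p_{\gamma+\delta}\,\phi\Big(\bB_i'^{(1)}p_\gamma^{(1)}+p_\gamma^{(1)}\bB_i'^{(2)}
+\frac1{s_i'}[\bC^{(2)},p_\gamma^{(1)}]\Big)p_\delta^{(2)}.
\]
Since $p_\gamma$ commutes with the diagonal action, the entries of the commutator are fixed
combinations of entries of $p_\gamma$. That term therefore vanishes in the limit.

Suppose inductively that $\beta_1,\dots,\beta_{i-1}$ come from $\g$. Then $\phi$ maps the
range of $p_\gamma(\omega)\otimes p_\delta(\omega)$ into that of
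$p_{\gamma+\delta}(\omega)$. We may thus drop $p_{\gamma+\delta}$ in the limit and sum over
$\gamma,\delta$, obtaining
\[
\beta_i\phi=\phi(\beta_i\otimes1+1\otimes\beta_i).
\]
So $\beta_i$ is a derivation of $\g_\C$, say $\ad\eta_i$, and $\beta_i-E(\eta_i)$ commutes
with $\g$. This difference is scalar and traceless on each summand, hence zero. The relation
$\beta_i^\dagger=-\beta_i$ says that $\eta_i$ is real. This proves (1), and (2) follows from
Lemma \ref{l:conj}.

\emph{Proof of (3) and (4).} Fix a summand $E_0$, a cluster $\gamma$ of level $i\le j$ and
an integer $m\ge0$. Write
\[
p=p_\gamma,\qquad \bA=p\bB_i',\qquad \bD=s_i'[\bA,T(f)].
\]
By Lemma \ref{l:alg}(2), the entries of $\bD$ are bounded combinations of terms
$uT(Zf)u'$. Since $s_i'\bA=(\bC-c_\gamma)p$, we have the exact identities
\[
p\bD p=p[\bC,T(f)]p,\qquad(1-p)\bD(1-p)=0 .
\]
The operator $\tr_{E_0}\bA^{m+1}$ is a scalar, so it commutes with $T(f)$. This says that
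\[
\sum_{l=0}^m\tr_{E_0}(\bA^l\bD\bA^{m-l})=0 .
\]
Apply this operator to $Fw_n$, pair with $w_n$, and pass to the limit. In the limit the
entries commute, so the trace is cyclic and each of the $m+1$ terms may be replaced by
$\tr_{E_0}(p\,\bB_i'^m[\bC,T(f)])$. As $F$ is arbitrary, we get, almost everywhere,
\begin{equation}\label{e:inv}
\mu_\omega(\zeta f)=0,\quad\text{where $\zeta\in\g_\C$ is defined by}\quad
(\zeta,Z)=\tr_{E_0}\big(p_\gamma(\omega)\beta_i^mE(Z)\big).
\end{equation}
Using a countable dense family, we may assume this for all $f$ at once. Take $m=1$ and sum
over $\gamma$ and over the summands of $\g_\C$. This gives $\zeta=\eta_i$, proving (3).

Now let $(j,R)=(J,1)$. The centralizer of $H_1,\dots,H_J$ in $G_\C$ is connected, so it acts
trivially on $\z$. Hence $\iota_\omega$ is independent of $g$. Since $\bar g$ also satisfies
(2), $\iota_\omega$ is real. By Lemma \ref{l:alg}(1), \eqref{e:inv} also holds for the
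clusters of level $J+1$, with $m=0$. Let $\alpha$ be an unbounded simple root and take the
cluster $\gamma$ of $\varpi_\alpha$, in its fundamental representation $E_0$. By property (a),
\begin{equation}\label{e:fund}
\tr_{E_0}\big(p_\gamma(\omega)E(Z)\big)=(\Ad(g)H_{\varpi_\alpha},Z).
\end{equation}
The elements $\Ad(g)H_{\varpi_\alpha}$ span $\Ad(g)\z_\C$, which proves (4).
\end{proof}

\subsection{Arbitrary vectors}

We prove Theorem \ref{t:all}. We may assume $J\ge1$, since otherwise $\z=0$. Let
$\cM\subset\cQ$ be the set of measures of type (S) or (U).

\begin{lem}
$\cM$ is compact.
\end{lem}
\begin{proof}
Type (U) is closed, because the nilpotent elements of norm $1$ form a compact set. Let
$\sigma_l\to\sigma$, with $\sigma_l$ invariant under $\exp\iota_l(\z)$ and
$\iota_l=\Ad(g_l)|_\z$. If the $\iota_l$ are bounded, a limit of them has the same form, by
Lemma \ref{l:conj} and the closedness of semisimple orbits. So $\sigma$ has type (S).
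Otherwise a subsequence of $\iota_l/\|\iota_l\|$ converges to a non-zero map with nilpotent
values, and $\sigma$ has type (U).
\end{proof}

Let $\mu$ be a limit of $|\psi_n|^2dx$. The closed convex hull of $\cM$ consists of the
barycenters of probability measures on $\cM$. By the Hahn--Banach theorem it is therefore
enough to prove the following.

\begin{prop}
For real $f\in C_c^\infty(X)$ and $\delta>0$ there is $\sigma\in\cM$ with
$\sigma(f)\ge\mu(f)-(J+1)\delta$.
\end{prop}
\begin{proof}
For positive $\epsilon_1,\dots,\epsilon_j$ put
\[
t(\epsilon_1,\dots,\epsilon_j)=
\sup\Big\{\Big\langle\Big(T(f)-\sum_{i\le j}\epsilon_i\Delta_i\Big)y,y\Big\rangle
\ \Big|\ y\in\pi_n^\infty,\ \|y\|=1\Big\}.
\]
For $j\ge1$ the supremum is attained at a smooth eigenvector. To see this, fix $n$. The
operator $\Delta=\sum\epsilon_i\Delta_i$ preserves the finite-dimensional $K$-isotypic
subspaces, and it dominates a positive multiple of the Casimir operator of $K$. So it is
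essentially self-adjoint with compact resolvent. The resolvent gains two derivatives in the
Sobolev scale defined by $K$. On an irreducible representation this is the usual Sobolev
scale, which $T(f)$ preserves. Hence the eigenvectors of $T(f)-\Delta$ are smooth.

We try to choose constants $\epsilon_1,\epsilon_2,\dots$ in turn so that, along a subsequence,
\begin{equation}\label{e:goal}
t(\epsilon_1,\dots,\epsilon_j)\ge\mu(f)-(j+1)\delta .
\end{equation}
This holds for $j=0$. Suppose we succeed up to $j=J$. By Corollary \ref{c:tame}(1), the
maximizers $w_n$ are tame for $(J,1)$. Their eigenvalue equation gives
$\mu_\omega(f)=\lim t+\Delta(\omega)\ge\lim t$ almost everywhere. By Proposition
\ref{p:inv}(4), $\mu_\omega$ has type (S), and we are done.

Suppose instead that $\epsilon_1,\dots,\epsilon_{j-1}$ have been chosen and that no constant
$\epsilon_j$ works. We find a measure of type (U) in three steps.

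\emph{Step 1: the scale.} Put $t_l=t(\epsilon_1,\dots,\epsilon_{j-1},4^{-l})$ and
$\kappa_l=t_{l+1}-t_l\ge0$. For fixed $n$, the $t_l$ increase to a limit which is at least
$\mu(f)-j\delta$. Let $l_0$ be the largest $l$ with $t_l<\mu(f)-(j+1)\delta$. By assumption
$l_0\to\infty$ with $n$. Since $\sum_{l\ge l_0}\kappa_l\ge\delta$, some $l_1\ge l_0$ has
$\kappa_{l_1}\ge l_1^{-2}$. Choose $l>l_1$ so that $\kappa=\kappa_{l-1}$ is the largest of
$\kappa_{l_1},\kappa_{l_1+1},\dots$. Then
\[
l\to\infty,\qquad\kappa\ge l^{-2},\qquad\kappa_l\le\kappa,\qquad
\mu(f)-(j+1)\delta\le t_l\le\|f\|_\infty .
\]
Set $R=2^l\sqrt\kappa$, which tends to infinity, and define
\[
\hat\Delta=\Delta_j/R^2,\qquad \Delta^0=\sum_{i<j}\epsilon_i\Delta_i,\qquad
L=T(f)-\Delta^0-\kappa\hat\Delta .
\]
Since $\kappa\hat\Delta=4^{-l}\Delta_j$, there is a smooth unit vector $w$ with $Lw=t_lw$.

Using $w$ as a test vector for $t_{l-1}$ gives
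$t_{l-1}\ge t_l-3\kappa\langle\hat\Delta w,w\rangle$. That is,
\begin{equation}\label{e:lower}
\langle\hat\Delta w,w\rangle\ge1/3 .
\end{equation}
As $\kappa\langle\hat\Delta w,w\rangle\le\|f\|_\infty-t_l$, it follows that $\kappa=O(1)$.
Using any smooth $y$ as a test vector for $t_{l+1}\le t_l+\kappa$ gives
\begin{equation}\label{e:upper}
\tfrac34\langle\hat\Delta y,y\rangle\le\|y\|^2+\kappa^{-1}\|(L-t_l)y\|\,\|y\| .
\end{equation}

\emph{Step 2: $w$ is tame for $(j,R)$.} By Corollary \ref{c:tame}(1), $w$ is tame for the
system $(j,2^l)$. Let $y_m=\hat\Delta^mw$, so that $(L-t_l)y_m=[L,\hat\Delta^m]w$. Each
commutator arising here involves a letter of level $j$, and so gains a factor $2^{-l}$ by
\eqref{e:comm}. Passing from the system $(j,2^l)$ to $(j,R)$ costs only powers of
$\kappa^{-1}\le l^2$. Thus, in the norms of $(j,R)$,
\begin{equation}\label{e:quasi}
\|y_m\|\ll l^{O(1)},\qquad\|(L-t_l)y_m\|_N\ll 2^{-l}l^{O(1)},
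\end{equation}
with constants depending on $m$ and $N$.

Write $a_m=\langle\hat\Delta^mw,w\rangle$. By \eqref{e:upper} and \eqref{e:quasi},
$a_{2m+1}\le\frac43a_{2m}+o(1)$. H\"older's inequality gives
$a_{2m}\le a_{2m+1}^{2m/(2m+1)}$. Hence $a_{2m+1}\le2^{2m+1}$ for large $n$, and so
$\|y_m\|\le2^m$.

Now let $\Delta=\Delta^0+\hat\Delta$. By \eqref{e:quasi}, in every norm,
\[
\Delta y_m=(T(f)-t_l)y_m+(1-\kappa)y_{m+1}+o(1).
\]
Lemma \ref{l:reg} gives $\|y_m\|_{N+1}\ll\|y_m\|_N+\|y_{m+1}\|_N+o(1)$. By induction on $N$,
all the norms $\|y_m\|_N$ are bounded. Then \eqref{e:comm} gives
\[
\Delta^mw=\sum_{r=0}^m\binom mr(1-\kappa)^r\,(T(f)-t_l)^{m-r}y_r+o(1),
\]
whose norm is at most $C^m+o(1)$. So $w$ is tame.

\emph{Step 3: the limit.} Apply Propositions \ref{p:limit} and \ref{p:inv} to $w$. The equation
$Lw=t_lw$ gives $\mu_\omega(f)\ge\mu(f)-(j+1)\delta$ almost everywhere. By \eqref{e:lower},
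$\eta_j\neq0$ on a set of positive measure. On that set $\mu_\omega$ has type (U).
\end{proof}

\subsection{Lowest $K$-types}

We prove Theorem \ref{t:low}. Let $V_n\subset\pi_n$ be the $\tau_n$-isotypic subspace. In the
next lemma, $E_0$ is a fundamental representation with highest weight $\varpi$.

\begin{lem}\label{l:range}
Let $w_n\in V_n$ be tame for a system $(j,R)$ with $j\le J$. Let $\gamma$ be the cluster of
$\varpi$ of level $i\le j$. For almost every $\omega$,
\[
\im\langle\beta_ie,e\rangle\le h_i\|e\|^2\qquad\text{for all } e\in p_\gamma(\omega)E_0 .
\]
Here $h_i=\im\varpi(H_i)$, except that $h_j=0$ when $R\to\infty$.
\end{lem}
\begin{proof}
Split $\bC=\bC_\fk+\bC_\fp$ according to $\g=\fk\oplus\fp$. Then $\bC_\fp$ is symmetric and
$\bC_\fk$ is skew-symmetric. Let $\tau'$ be a $K$-type at bounded distance from $\tau_n$. Each
constituent of $\tau'\otimes E_0$ has highest weight equal to that of $\tau'$ plus a weight of
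$E_0$. Compare Casimir eigenvalues for $K$ and use Fact \ref{f:param}(2). This shows that the
eigenvalues of $\bC_\fk$ on $\tau'\otimes E_0$ are within $O(1)$ of those of $\xi_n^\fk$ on
$E_0$. The latter are the numbers $\ii\im\lambda(\xi_n)$. By property (b), it follows that
\[
\im\langle\bC y,y\rangle\le(\im\varpi(\xi_n)+O(1))\|y\|^2
\]
for all $y\in\pi_n\otimes E_0$ whose $K$-types in $\pi_n$ are at bounded distance from $\tau_n$.

The letters span $K$-modules with bounded weights. So this applies to
$y=p_\gamma(Fw_n\otimes e)$ for a fixed polynomial $F$ and $e\in E_0$. For this vector
$\bC y=c_\gamma y+s_i'\bB_i'y$, while $\varpi(\xi_n)=c_\gamma+s_i(\varpi(H_i)+o(1))$. Divide by
$s_i'$, pass to the limit, and vary $F$ and $e$.
\end{proof}

\begin{lem}
For $j\le J$, the norm of $\Delta_j$ on $V_n$ is bounded.
\end{lem}
\begin{proof}
Suppose not, and take the least such $j$. Let $R^2\to\infty$ be the norm, and let $w_n\in V_n$ be
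a corresponding eigenvector. By Corollary \ref{c:tame}(2), $w_n$ is tame for $(j,R)$. In the limit
$\eta_j$ is nilpotent and non-zero.

On the space $p_\gamma(\omega)E_0$ of Lemma \ref{l:range}, with $i=j$, the operator $\beta_j$ has
trace zero and its imaginary part is $\le0$. So it is Hermitian there. Being nilpotent, it
vanishes there.

Thus $\Ad(g)^{-1}\eta_j$ lies in the centralizer of $H_1,\dots,H_{j-1}$ in $\g_\C$, and in every
fundamental representation it kills the weight spaces in the cluster of the highest weight. The
elements with this property form an ideal of that centralizer. The ideal meets $\h_\C$ trivially,
because the fundamental weights span $\h_\C^*$. An ideal of a reductive Lie algebra which meets a
Cartan subalgebra trivially is zero. So $\eta_j=0$, a contradiction.
\end{proof}

By Corollary \ref{c:tame}(2), the sequence $\psi_n$ itself is now tame for $(J,1)$. The measure
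$\int\mu_\omega\,d\Sigma$ is the limit of $|\psi_n|^2dx$, so it projects to $\bar\mu_\infty$.

\begin{lem}
For almost every $\omega$ we have $\iota_\omega(\z\cap\fp)\subset\fp$.
\end{lem}
\begin{proof}
We first show that, for the cluster $\gamma$ of $\varpi$ of any level, $p_\gamma(\omega)$ is an
orthogonal projection on $E_0$. This is clear at level $1$. Assume it at level $i$, and let $M$ be
the restriction of $\beta_i-\varpi(H_i)$ to $p_\gamma(\omega)E_0$. By Lemma \ref{l:range}, the
imaginary part of $M$ is $\le0$, which implies $\ker M=\ker M^*$. So the kernel and the range of
$M$ are orthogonal complements. The projection onto the generalized kernel of $M$ is therefore
orthogonal, and this is the claim at level $i+1$.

At level $J+1$ it follows that \eqref{e:fund} is real for $Z\in\fp+\ii\fk$. Hence
$\Ad(g)H_{\varpi_\alpha}\in\fp+\ii\fk$ for each unbounded simple root $\alpha$. The real span of
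these $H_{\varpi_\alpha}$ contains $\z\cap\fp$. So
$\iota_\omega(\z\cap\fp)\subset\g\cap(\fp+\ii\fk)=\fp$.
\end{proof}

By Lemma \ref{l:conj}, the set
\[
K_\omega=\{k\in K\mid\Ad(k)=\iota_\omega\text{ on }\z\cap\fp\}
\]
is a coset of $Z_K(A_\z)$. It depends measurably on $\omega$, by \eqref{e:fund}. Write $\mu k$ for
the right translate of a measure, and define
\[
\sigma_\infty=\int\!\!\int_{K_\omega}\mu_\omega k\ dk\,d\Sigma(\omega),
\]
where $dk$ is the invariant probability measure on the coset. This measure projects to
$\bar\mu_\infty$. It is invariant under $A_\z Z_K(A_\z)$ by Proposition \ref{p:inv}(4).

It remains to show that $\sigma_\infty\in\cQ$. It is a limit of finite convex combinations
$\sum a_r\mu_{\omega_r}g_r$, where $g_r\in G$ and the $\omega_r$ are Lebesgue points of the family
$\mu_\omega$. Since $\eta_1\ne0$, we may perturb the $g_r$ so that the elements
$\Ad(g_r^{-1})\eta_1(\omega_r)$ are distinct. Choose $Z\in\g$ whose pairings $z_r$ with these
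elements are distinct.

Let $F_r$ be a polynomial close in $L^2(\Sigma)$ to the normalized indicator of a small ball
around $\omega_r$, and put $y_r=\pi_n(g_r^{-1})F_r\psi_n$. For large $n$, the measure $|y_r|^2dx$
is close to $\mu_{\omega_r}g_r$. Also $y_r$ is an approximate eigenvector of $-\ii Z/s_1$ with
eigenvalue $z_r$. Since $[Z/s_1,T(f)]\to0$ in norm, the cross terms
$\langle T(f)y_r,y_{r'}\rangle$ and $\langle y_r,y_{r'}\rangle$ with $r\ne r'$ can be made as
small as we wish. So the measure of $\sum\sqrt{a_r}\,y_r$ approximates the given convex
combination. As $\cQ$ is closed, $\sigma_\infty\in\cQ$.

This proves parts (1)--(3) of Theorem \ref{t:low}. For part (4), the eigenspace containing
$\psi_n$ is closed and $G$-invariant, so it contains $\pi_n$. \qed

\subsection{Large $K$-types}

We prove Corollary \ref{c:large}. Use the system $(1,R)$ with $R=\|\tau_n\|/s_1\to\infty$. Let
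$Z_a$ be an orthonormal basis of $\g$ adapted to $\fk\oplus\fp$. The operator $-\sum Z_a^2$ is a
combination of the Casimir operators of $G$ and $K$. On the $\tau_n$-isotypic subspace it is the
scalar $(2+o(1))\|\tau_n\|^2$. Hence $\psi_n$ is tame by Corollary \ref{c:tame}(2), and
$\|\eta_1\|^2=2$ almost everywhere. By Proposition \ref{p:inv}, almost every $\mu_\omega$ has
type (U).

In the division algebra case $X$ is compact, so the limit is a probability measure. By \cite{Ra},
a probability measure invariant and ergodic under a one-parameter unipotent subgroup is the
invariant measure on a closed orbit $\Gamma gH$, with $H$ containing that subgroup. By the Borel
density theorem, the Zariski closure of $\Gamma\cap gHg^{-1}$ is a $\mathbb Q$-subgroup containing
a unipotent one-parameter subgroup. In prime degree, every proper connected $\mathbb Q$-subgroup of
the norm one group is a torus \cite{GG}. So this Zariski closure is $G$. It normalizes the Lie
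algebra of $gHg^{-1}$, and therefore $H=G$. \qed

\end{document}
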